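\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\RV}{\operatorname{RV}}

\begin{document}

\title[An Ax-Kochen-Ershov dichotomy]{An Ax-Kochen-Ershov Dichotomy for Valued Differential Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ax-Kochen-Ershov theorems of Scanlon and Hakobyan for differential Hahn fields require a linearly surjective residue field. We prove that, trivial cases aside, the principle fails for every other residue field. More generally, a spherically complete valued differential field interprets second-order arithmetic unless certain explicit coarsenings are differential-henselian. In the monotone case the alternative to arithmetic is an Ax-Kochen-Ershov theorem.
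\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Fix a differential field $\bk$ of characteristic $0$, an ordered abelian group $\Gamma$, and an additive map $c\colon\Gamma\to\bk$. As in Hakobyan~\cite{H1}, let $K_c$ be the Hahn field $\bk((t^\Gamma))$ with its usual valuation and the derivation
$$\partial_c\Big(\sum_\gamma a_\gamma t^\gamma\Big)\ =\ \sum_\gamma\big(a_\gamma'+c(\gamma)a_\gamma\big)t^\gamma .$$
Call $\bk$ \emph{linearly surjective} if every nonzero linear differential operator over $\bk$ maps $\bk$ onto $\bk$. In that case $K_c$ is differential-henselian and $\Th(K_c)$ depends only on $\Th(\bk,\Gamma;c)$. This is due to Scanlon~\cite{S} for $c=0$ and to Hakobyan~\cite{H1} in general. Our first result is the converse. By \emph{second-order arithmetic} we mean the structure $(\N,\mathcal P(\N);+,\cdot,\in)$.

\begin{theoremintro}\label{T1}
Suppose $\Gamma\neq\{0\}$, $\partial_c\neq0$, and $\bk$ is not linearly surjective. Then the valued differential field $K_c$ interprets second-order arithmetic. Moreover, there are two structures elementarily equivalent to $(\bk,\Gamma;c)$ whose Hahn fields are not elementarily equivalent as valued differential fields.
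\end{theoremintro}

\noindent
For $\Gamma=\{0\}$ there is nothing to prove, and for $\partial_c=0$ the classical Ax-Kochen-Ershov theorem applies. So this determines exactly when the principle holds for the fields $K_c$.

The underlying dichotomy needs neither series nor monotonicity. In the rest of this introduction, a valued differential field has residue characteristic $0$, a nontrivial valuation with valuation ring $\cO$, and a nonzero continuous derivation. Multiplying the derivation by a suitable element makes it small (see Section~\ref{sec:pre} for terminology). A \emph{scale} is an element $t\neq 0$ with $vt>0$ and $v(t')\le 2vt$. For small derivations there are scales of every sufficiently large valuation.

\begin{theoremintro}\label{T2}
Let $K$ be a spherically complete valued differential field with small derivation that does not interpret second-order arithmetic. Then for every scale $t$, the coarsening of $K$ with valuation ring $\cO[1/t]$ is differential-henselian. In particular, $K$ is linearly surjective.
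\end{theoremintro}

\noindent
In the monotone case we obtain a complete axiomatization. Let $\RV(K,t)$ be the many-sorted structure formed by the differential rings $\cO/t^n\cO$, the groups $K^\times/(1+t^n\cO)$, and the value group; it is described fully in Section~\ref{sec:ake}.

\begin{theoremintro}\label{T3}
Let $K$ be a spherically complete monotone valued differential field and $t$ a scale. Then $K$ interprets second-order arithmetic, or $\Th(K)$ is determined by the following first-order properties of $(K,t)$:
\begin{enumerate}
\item monotonicity;
\item an axiom scheme expressing differential-henselianity up to powers of $t$;
\item the theory of $\RV(K,t)$.
\end{enumerate}
\end{theoremintro}

\noindent
After rescaling the derivation this covers all spherically complete valued differential fields of finite archimedean rank. We do not obtain an axiomatization when no rescaling is monotone. The two alternatives can overlap, since the residue field may itself interpret second-order arithmetic.

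The case of main interest in \cite{H1} is that of few constants, where the valuation is trivial on the constant field. For dense value groups no coarsening is then needed:

\begin{theoremintro}\label{T4}
Let $K$ be spherically complete, with small derivation and few constants. Suppose the induced derivation on the residue field is nonzero and the value group has no least positive element. Then $K$ is differential-henselian, or $\N$ is definable in $K$ as a subset of the residue field.
\end{theoremintro}

\noindent
Among henselian fields of residue characteristic $0$, every complete theory has a spherically complete model. For the valued differential fields of asymptotic analysis, spherical completeness has the opposite effect:

\begin{corollaryintro}\label{C1}
Every spherically complete differential-valued field interprets second-order arithmetic. In particular, every spherically complete $H$-field does.
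\end{corollaryintro}

\noindent
This applies to the Hahn fields of logarithmic hyperseries of \cite{DHK}, and to any spherically complete immediate $H$-field extension $L$ of the field $\T$ of transseries. The existential theory of such an $L$ is decidable, because $\T$ is an existentially closed $H$-field with decidable theory \cite[Chapter~16]{ADH}. So the corollary cannot be obtained by reduction from Hilbert's tenth problem.

Some of the conclusions survive without any completeness assumption.

\begin{theoremintro}\label{T5}
\begin{enumerate}
\item If a valued differential field has a decidable theory, then every nonzero linear differential operator over it has dense image.
\item A differential field of characteristic $0$ with nonzero derivation that is not linearly surjective has $\mathrm{TP}_2$, and has the $n$-independence property for all $n\geq1$.
\end{enumerate}
\end{theoremintro}

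\noindent
Thus NIP differential fields and simple differential fields with nonzero derivation are linearly surjective. This is a differential counterpart of the theorems on Artin-Schreier extensions in \cite{KSW} and \cite{CKS}. Superstable differential fields were studied in this spirit in \cite{PS}.

\begin{corollaryintro}\label{C2}
A complete discretely valued differential field with $\mathrm{NTP}_2$ is, after rescaling its derivation, isomorphic to some $\bk((t^\Z))_c$ with $\bk$ linearly surjective.
\end{corollaryintro}

\noindent
The earlier undecidability results known to us concern particular fields. Examples are series with real exponents \cite{GS}, the fields $C((t^\Z))$ and $C((t^\Q))$ \cite[Section~4.5]{Ca2}, and exponential transseries \cite{ADH2}. They exploit the arithmetic of exponents. Camacho \cite{Ca1} interprets second-order arithmetic in Hahn fields with truncation as an extra primitive.

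Our source of arithmetic is a single unsolvable linear equation. An algebraic form of Cauchy's integral formula turns it into a uniform definition of all finite sets of rationals (Section~\ref{sec:finite}), and then of finite binary trees of balls (Section~\ref{sec:trees}). It remains to separate the finite trees from the pseudofinite ones. Spherical completeness does this through the theorem of Malliaris and Shelah \cite{MS} behind the equality $\mathfrak p=\mathfrak t$. Section~\ref{sec:frames} adapts their argument to our setting. Theorem~\ref{T5} and Corollary~\ref{C2} are proved in Section~\ref{sec:finite}, Theorem~\ref{T3} in Section~\ref{sec:ake}, and the other results in Section~\ref{sec:int}.

\section{Preliminaries}\label{sec:pre}

\noindent
Our terminology follows \cite{ADH}. Let $K$ be a valued differential field with derivation $\partial$, constant field $C$, valuation $v\colon K^\times\to\Gamma$, valuation ring $\cO$, maximal ideal $\fo$, and residue field $\bk$ of characteristic $0$. We regard it as a structure with the three sorts $K$, $\bk$, $\Gamma$. The residue of $a\in\cO$ is $\bar a$, and $a^\dagger=a'/a$. We write $a\preceq b$, $a\prec b$, $a\asymp b$ for $va\ge vb$, $va>vb$, $va=vb$, and $a\sim b$ for $a-b\prec a$.

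The derivation is \emph{small} if $\partial\fo\subseteq\fo$, and $K$ is \emph{monotone} if $a'\preceq a$ for all $a$. We say that $K$ is \emph{spherically complete} if every nest of closed balls has a common point. The same then holds for nests of open balls, and for every coarsening of $v$. For small $\partial$, we say that $K$ is \emph{differential-henselian} (\emph{d-henselian}) if each $P\in\cO\{Y\}$ with reduction of degree $1$ has a zero in $\cO$. We use the following known results.

\begin{enumerate}
\item[(V1)] A small derivation is continuous and satisfies $\partial\cO\subseteq\cO$. If $\partial$ is continuous, then $\phi\partial$ is small for some $\phi\in K^\times$; \cite[Section~4.4]{ADH}.
\item[(V2)] A spherically complete $K$ with small derivation and linearly surjective residue field is d-henselian; \cite[7.0.2]{ADH}.
\item[(V3)] If $K$ is d-henselian and the reduction of $P\in\cO\{Y\}$ is nonzero and homogeneous of degree $1$, then $P$ has a zero in $\fo$; \cite[7.1.1]{ADH}.
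\item[(V4)] For $i=1,2$, let $K_i$ be monotone and d-henselian. Let $c_i\colon\Gamma_i\to\bk_i$ be additive and such that each $\gamma\in\Gamma_i$ is the valuation of some $a$ for which $a^\dagger$ has residue $c_i(\gamma)$. If $(\bk_1,\Gamma_1;c_1)\equiv(\bk_2,\Gamma_2;c_2)$, then $K_1\equiv K_2$; \cite[Theorem~5.2]{H1}.
\end{enumerate}

\noindent
We need (V4) with an extra unary predicate on the residue fields, in both hypothesis and conclusion. The proof in \cite{H1} gives this: all maps in the back-and-forth system of \cite[Proposition~2.4]{H1} extend one isomorphism $(\bk_1,\Gamma_1;c_1)\to(\bk_2,\Gamma_2;c_2)$, which may be chosen freely. See also the Equivalence Theorem of \cite{H2}.

For an $r\times r$ matrix $G$ over $K$, put $\nabla_G(y)=y'+Gy$ for $y\in K^r$. Then
\begin{equation}\label{twist}
\nabla_G(gy)\ =\ g\,\nabla_{G+g^\dagger I}(y)\qquad(g\in K^\times).
\end{equation}
The \emph{companion system} of $A=\partial^r+\sum_{i<r}a_i\partial^i$, $r\ge1$, is
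$$\nabla(y_0,\dots,y_{r-1})\ =\ \Big(y_0'-y_1,\ \dots,\ y_{r-2}'-y_{r-1},\ y_{r-1}'+\sum_i a_iy_i\Big).$$
If $\nabla y=z$, then
\begin{equation}\label{comp}
A(y_0)\ =\ z_{r-1}+\sum_{j<r-1}A_j(z_j),
\end{equation}
for fixed operators $A_j$ whose nonzero coefficients are among $1,a_0,\dots,a_{r-1}$. So if $\nabla$ is surjective, then so is $A$. If $\partial$ is continuous and $\nabla$ has dense image, then so has $A$.

\medskip\noindent
\emph{Unless stated otherwise, $\Gamma\ne\{0\}$ and $\partial$ is small and nonzero.}

\begin{lem}\label{scales}
Every sufficiently large $\gamma$ is the valuation of a scale. If the derivation of $\bk$ is nonzero, then every $\gamma>0$ is.
\end{lem}

\begin{proof}
The units of $\cO$ generate the field $K$, so there is $x\asymp1$ with $x'\neq0$. If the derivation of $\bk$ is nonzero we can take $x'\asymp1$. Let $vs=\gamma>0$ with $\gamma\ge v(x')$. Since $sx'=(sx)'-s'x$, one of $s$ and $sx$ is a scale.
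\end{proof}

\noindent
Given a scale $t$, we put
$$R\ =\ \cO[1/t],\qquad \fp\ =\ \bigcap_n t^n\cO,\qquad B_j\ =\ t^j\cO^r\quad(j\in\Z),$$
where $r$ is clear from the context. Then $R$ is a valuation ring with maximal ideal $\fp$, and $t'\in R^\times$. We have $\partial(t^j\cO)\subseteq t^{j-1}\cO$, so $\partial\fp\subseteq\fp$. For $r,m,n\ge1$ consider the first-order condition
$$\mathrm L(t;r,m,n):\qquad B_0\ \subseteq\ \nabla_G(B_{-n})+B_1\quad\text{for all }G\in M_r(t^{-m}\cO).$$
We say that $K$ has \emph{bounded loss at $t$} if for all $r,m$ it holds for some $n$. An \emph{obstruction of rank $r$} is a triple $(t,G,z)$ with $t$ a scale, $G\in M_r(R)$, and
$$z\in B_0,\qquad z\notin\nabla_G(R^r)+B_1 .$$

\begin{lem}\label{obstr}
\begin{enumerate}
\item If $K$ does not have bounded loss at the scale $t$, then some elementary extension of $K$ has an obstruction $(t,G,z)$.
\item If no elementary extension of $K$ has an obstruction, then for all $r,m$ there is an $n$ such that $\mathrm L(t;r,m,n)$ holds for all scales $t$.
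\item If some operator of order $r\geq 1$ over $K$ has non-dense image, then every sufficiently large $\gamma$ equals $vt$ for an obstruction $(t,G,z)$ of rank $r$ in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Compactness gives (1) and (2). For (3), the companion system yields $G$, $z$ and $\varepsilon\neq0$ with $z\notin\nabla_G(K^r)+\varepsilon\cO^r$. By \eqref{twist} we can arrange $z\in\cO^r$. Now any scale $t\preceq\varepsilon$ with $tG\in M_r(\cO)$ works.
\end{proof}

\section{Defining finite sets}\label{sec:finite}

\noindent
Let $\nabla=\nabla_G$ be a system over any differential field $K$ of characteristic $0$, and let $u\in K$ with $u'\neq0$. Put $Dg=g'/u'$ for $g\in K$, and $\Lambda y=-\nabla(y/u')$ for $y\in K^r$. Then $g\Lambda y=(Dg)y-\nabla(gy/u')$. By induction on $j$,
\begin{equation}\label{parts}
g\,\Lambda^jy\ =\ (D^jg)\,y\ -\ \nabla\Big(\frac1{u'}\sum_{i<j}(D^ig)\,\Lambda^{j-1-i}y\Big).
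\end{equation}

\begin{proof}[Proof of Theorem~\ref{T5}(2)]
Take $\nabla$ such that the $\Q$-vector space $V=K^r/\nabla(K^r)$ is nonzero, and take $u$ with $u'\ne0$. By \eqref{parts}, the class of $u^i\Lambda^jy$ in $V$ is $0$ for $i<j$, and is that of $j!\,y$ for $i=j$. Hence the map $a\mapsto(a,ua,\dots,u^na)$ from $K^r$ to $V^{n+1}$ is onto. Let $f=\prod_{i=0}^n(X-i)$. The polynomials $f/(X-i)$ form a basis of the space of polynomials over $\Q$ of degree at most $n$. Replacing $a$ by $f(u)a$, we see that
$$K^r\to V^{n+1},\qquad a\mapsto\big(a/(u-i)\big)_{0\le i\le n}$$
is onto as well.

Let $\varphi(a;p,w)$ say that $a/(u-p)-w\in\nabla(K^r)$, and let $z\notin\nabla(K^r)$. In the array of formulas $\varphi(a;i,jz)$, $i,j\in\N$, each row is $2$-inconsistent and each path is consistent. This is $\mathrm{TP}_2$. The formula $\varphi(a;p_1+\dots+p_n,0)$ cuts out every subset of any finite grid in $\N^n$ on which the sum is injective. So it has the $n$-independence property.
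\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Let $\partial$ be small and $t$ a uniformizer. Then $a^\dagger\preceq t^{-1}$ for all $a\ne0$. So after rescaling, $K$ is monotone and $a^\dagger\asymp1$ for some $a$. Suppose the derivation of $\bk$ is zero. Then $t^\dagger\asymp1$, so $y'\asymp y$ for $y\not\asymp1$, and $y'\prec1$ for $y\asymp1$. Thus $1\notin\partial K$, contrary to Theorem~\ref{T5}(2). So the derivation of $\bk$ is nonzero, and that theorem shows that $\bk$ is linearly surjective. By (V2), $K$ is d-henselian. By \cite[7.1.3]{ADH} and \cite[Lemma~3.3]{H1} we can lift $\bk$ to a differential subfield and choose $t$ with $t^\dagger\in\bk$. Then $K=\bk((t^\Z))$, and by continuity $\partial=\partial_c$ with $c(1)=t^\dagger$.
\end{proof}

\noindent
\emph{In the next two lemmas and in Section~\ref{sec:trees} we fix an obstruction $(t,G,z)$ of rank $r$ in $K$.} Put $\nabla=\nabla_G$, $\cO_C=\cO\cap C$, and
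$$W_N\ =\ \nabla(B_{-N})+B_2\qquad(N\in\N).$$
This $\cO_C$-module is definable from $G$, $t$, $t^N$ by a formula not depending on $N$. We have
\begin{equation}\label{detect}
q\in C,\ qz\in W_N\ \Longrightarrow\ q\prec t,
\end{equation}
since otherwise division by $q$ gives $z\in\nabla(B_{-N-1})+B_1$. The next lemma is our Cauchy formula: it codes a polynomial of any degree by a single vector.

\begin{lem}\label{cauchy}
Let $e,n\in\N$ and $u=t^{e+2}$. There is an $N$ with the following property. For each polynomial $Z=\sum_{j\le n}z_jX^j$ with all $z_j\in B_{-e}$, there is $a\in K^r$ such that
$$\frac{a}{1-pu}\ \equiv\ Z(p)\pmod{W_N}\qquad\text{for all }p\in\cO_C .$$
\end{lem}

\begin{proof}
Since $u'\in R^\times$ and $G\in M_r(R)$, there is $h\in\N$ such that both $\Lambda$ and division by $u'$ map $B_j$ into $B_{j-h}$ for all $j$. Put $N=e+nh$ and $a=\sum_j\Lambda^jz_j/j!$. For $p\in\cO_C$ and $g=(1-pu)^{-1}$ we have $D^ig=i!\,p^ig^{i+1}\in\cO$. So \eqref{parts} gives
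$$ga\ \equiv\ \sum_jp^jg^{j+1}z_j\pmod{\nabla(B_{-N})}.$$
Finally $(g^{j+1}-1)z_j\in uB_{-e}=B_2$.
\end{proof}

\noindent
A family of sets is \emph{uniformly definable} if all its members are defined by instances of one formula. The formulas we construct depend only on $r$ and on the arity of the sets, and not on $K$.

\begin{lem}\label{finite}
For each $d\ge1$, the finite subsets of $\Q^d\subseteq\bk^d$ are uniformly definable.
\end{lem}

\begin{proof}
Let $F\subseteq\Q$ be finite and $f=\prod_{q\in F}(X-q)$. Apply Lemma~\ref{cauchy} to $Z=f(X)z$, with $e=0$. By \eqref{detect},
$$F\ =\ \{\bar p:\ p\in\cO_C,\ a/(1-pu)\in W_N\}.$$
Now let $E\subseteq F^d$. Choose a linear form $\rho$ with rational coefficients that is injective on $F^d$. Then $E=\{x\in F^d:\rho(x)\in\rho(E)\}$, with the coefficients of $\rho$ as further parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(1)]
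Suppose some nonzero operator has non-dense image. Take $\phi\neq 0$ with $\phi\partial$ small, and apply Lemmas~\ref{obstr}(3) and~\ref{finite} to $\phi\partial$, treating $\phi$ as one more parameter. We obtain a definable family of nonempty sets with a binary relation that includes a copy of every finite such structure. The sentences true in all members of this family include the valid ones and exclude those that fail in a finite structure. By Trakhtenbrot's theorem \cite{T}, no such set of sentences is recursive. Hence $\Th(K)$ is undecidable.
\end{proof}

\section{Defining trees of balls}\label{sec:trees}

\noindent
Lemma~\ref{finite} takes place in the residue field. To use spherical completeness we have to move to $K$. First we locate rational numbers in $K$ to any given precision.

\begin{lem}\label{approx}
There is a uniformly definable family containing, for each finite $F\subseteq\Q$ and each $e\ge1$, a set $P$ with $F\subseteq P\subseteq\cO_C\cap(F+t^e\cO)$.
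\end{lem}

\begin{proof}
We first find $w\in R^r$ such that, for all $q\in C$ and all $N$, $qw\in W_N$ implies $q\preceq t^e$. If every constant $\prec t$ lies in $\fp$, take $w=z$. Otherwise take a constant $q_0\prec t$ outside $\fp$, and let $w=q_0^{-e}z$. In both cases \eqref{detect} gives the required property.

Apply Lemma~\ref{cauchy} to $Z=f(X)w$, where $f=\prod_{q\in F}(X-q)$, and put
$$P\ =\ \{p\in\cO_C:\ a/(1-pu)\in W_N\}.$$
Then $F\subseteq P$. If $p\in P$, then $f(p)\preceq t^e$. At most one factor of $f(p)$ is a nonunit of $\cO$, so $p\in F+t^e\cO$.
\end{proof}

\noindent
Let $0\ne s\prec1$. For $m\in\N$ with binary expansion $\sum_j\epsilon_j2^j$, put $b_m(s)=\sum_j\epsilon_js^j$. For $n\ge1$ define the \emph{table}
$$T_n(s)\ =\ \{(m,b)\in\bk\times K:\ m\in\{0,\dots,2^n-1\},\ b\in b_m(s)+s^n\cO\}.$$

\begin{prop}\label{tables}
There is a formula $\tau_r$, depending only on $r$, such that each table $T_n(t)$ is defined by an instance of $\tau_r$.
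\end{prop}

\begin{proof}
Fix $n$, and let $m$ range over $\{0,\dots,2^n-1\}$. The matrix $(i^j)_{0\le i,j<n}$ is invertible, so there are $q_{mi}\in\Q$ with
$$\tilde b_m\ :=\ \sum_{i<n}\frac{q_{mi}}{1-it}\ \equiv\ b_m(t)\pmod{t^n\cO}.$$
Let $F$ consist of $0,\dots,n$ and all $q_{mi}$. Take $P$ as in Lemma~\ref{approx} for this $F$ and $e=n+2$. Take $u$ and $N$ as in Lemma~\ref{cauchy} for $e=n$ and degree $n$. Congruences between vectors below are modulo $W_N$.

For $w\in B_{-n}$ and $x\in K^r$, let $\Sigma(m,w,x)$ say that there is $a\in K^r$ for which the function $\sigma(p)=a/(1-pu)$ satisfies $\sigma(0)\equiv0$, $\sigma(n)\equiv x$, and
$$\sigma(p+1)\ \equiv\ \sigma(p)+\frac{qw}{1-pt}$$
for all $p,q\in P$ with $\bar p\in\{0,\dots,n-1\}$ and $\bar q=q_{m\bar p}$. Lemma~\ref{finite} applies to the set of triples $(m,i,q_{mi})$. So $\Sigma$ is defined by an instance of a formula independent of $n$. We claim that
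$$\Sigma(m,w,x)\ \Longleftrightarrow\ x\equiv\tilde b_mw .$$
For the forward direction, take $p=i$ and $q=q_{mi}$ and sum over $i<n$. Conversely, suppose $x\equiv\tilde b_mw$. Lagrange interpolation gives $Z$ of degree at most $n$, with coefficients in $B_{-n}$, such that $Z(i)=\sum_{j<i}q_{mj}w/(1-jt)$ for $i=0,\dots,n$. Let $a$ code $Z$ as in Lemma~\ref{cauchy}. The required congruences hold for $p=i$ and $q=q_{mi}$. Changing $p$ and $q$ by constants in $t^{n+2}\cO$ changes $Z(p)$, $Z(p+1)$ and $qw/(1-pt)$ only by elements of $B_2\subseteq W_N$. This proves the claim.

It follows that
$$\{b\in K:\ \Sigma(m,w,bw)\text{ for all }w\in B_{-n}\}\ =\ \tilde b_m+\mathfrak a,$$
where $\mathfrak a=\{b:bB_{-n}\subseteq W_N\}$. Now $\mathfrak a$ is an $\cO$-submodule of $K$. It does not contain $t^n$, because $z\in B_0\setminus W_N$. Hence $\mathfrak a\subseteq t^n\cO$, and adding $t^n\cO$ to the displayed set gives $b_m(t)+t^n\cO$.
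\end{proof}

\noindent
That a given finite subset of $\Q^d$ is defined by an instance of a given formula is expressed by a sentence. That $T_n(t)$ is defined by an instance of $\tau_r$ is a first-order property of $t$. So if an elementary extension of $K$ has an obstruction $(t,G,z)$ of rank $r$, then Lemma~\ref{finite} holds in $K$, and for each $n$ some $T_n(s)$ with $s\in K$ is defined in $K$ by an instance of $\tau_r$. If $t\in K$, we can take $s=t$ for all $n$.

\section{Finiteness of frames with treetops}\label{sec:frames}

\noindent
This section is combinatorial. Its argument is that of Malliaris and Shelah \cite{MS}; see also Ulrich's account \cite{U}. We include it because we need a version whose hypotheses, apart from treetops, form a single first-order sentence.

Fix $d=20$. Let $J$ be a nonempty linearly ordered set and $\cS$ a set of subsets of $J^d$. A relation $X\subseteq J^e$ with $1\le e\le d$ is \emph{coded} if $X\times J^{d-e}\in\cS$. We call $(J,\cS)$ a \emph{frame} if:
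\begin{enumerate}
\item[(a)] the ordering and all singletons in $J$ are coded;
\item[(b)] $\cS$ is closed under complement, binary intersection, permutation of coordinates, and $X\mapsto\{x:(y,x_2,\dots,x_d)\in X\text{ for some }y\}$;
\item[(c)] every nonempty coded subset of $J$ has a least and a largest element;
\item[(d)] some coded binary relation is an order-reversing bijection of $J$.
\end{enumerate}
By (a) and (b), a relation is coded if it is defined from coded relations of arity at most $5$ and elements of $J$ by a formula with at most $15$ variables. This covers all definitions made below.

For a relation $X$ and $j\in J$ put $X|j=\{x\in X:x_1<j\}$. The frame \emph{has treetops} if the following holds for each limit ordinal $\delta$. Given a strictly increasing sequence $(j_\alpha)_{\alpha<\delta}$ in $J$ and $X_\alpha\in\cS$ with $X_\alpha|j_\alpha=X_\beta|j_\alpha$ for $\alpha<\beta<\delta$, there is $X\in\cS$ with $X|j_\alpha=X_\alpha|j_\alpha$ for all $\alpha$. By projection, the same then holds for coded relations of smaller arity.

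\begin{prop}\label{MS}
If a frame $(J,\cS)$ has treetops, then $J$ is finite.
\end{prop}

\begin{proof}
Suppose $J$ is infinite. By (c), it is discretely ordered with endpoints. A \emph{gap} consists of a strictly increasing sequence $(\ell_\beta)_{\beta<\lambda}$ and a strictly decreasing sequence $(e_\xi)_{\xi<\kappa}$, with $\lambda,\kappa$ infinite regular cardinals, such that $\ell_\beta<e_\xi$ for all $\beta,\xi$ and no element lies between the two sequences. The elements with finitely many predecessors determine a gap. Choose a gap with $\max(\lambda,\kappa)$ minimal. By (d) we can assume $\kappa\le\lambda$. Minimality gives:
\begin{enumerate}
\item[($*$)] if $U,U'\subseteq J$ have size $<\lambda$ and $U\le U'$, then $U\le j\le U'$ for some $j\in J$.
\end{enumerate}

\medskip\noindent
\emph{Claim.} Consider fewer than $\lambda$ conditions on a coded relation $X$ of a fixed arity at most $4$. Suppose each is first-order over $J$, with at most $10$ variables, and with elements of $J$ and coded relations of arity at most $4$ as parameters. If any finitely many of them have a common coded solution, then all of them do.

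\medskip\noindent
We use induction on the number $\mu$ of conditions, which we may assume infinite. List them as $\varphi_\gamma$, $\gamma<\mu$. View a relation $Y$ of arity one more than $X$ as the sequence of its slices $Y(i)$, $i\in J$, along the first coordinate. We construct coded $Y_\beta$, $\beta\le\mu$, such that $Y_\beta|\ell_\alpha=Y_\alpha|\ell_\alpha$ for $\alpha<\beta$, and such that $Y_\beta(i)$ satisfies $\varphi_\gamma$ whenever $\gamma<\beta$ and $i\ge\ell_\gamma$.

Let $Y_0=\emptyset$. Given $Y_\beta$, the inductive hypothesis provides $X$ satisfying $\varphi_\gamma$ for all $\gamma\le\beta$. Let $Y_{\beta+1}(i)$ be $Y_\beta(i)$ for $i<\ell_\beta$, and $X$ for $i\ge\ell_\beta$. At a limit $\delta\le\mu$, treetops give $Y$ with $Y|\ell_\alpha=Y_\alpha|\ell_\alpha$ for all $\alpha<\delta$. For $\gamma<\delta$, let $m_\gamma$ be largest such that $Y(i)$ satisfies $\varphi_\gamma$ for all $i\in[\ell_\gamma,m_\gamma]$. Then $m_\gamma\ge\ell_\alpha$ for all $\alpha<\delta$. By ($*$) there is $j$ with $\ell_\alpha\le j\le m_\gamma$ for all $\alpha,\gamma<\delta$. Put $Y_\delta(i)=Y(\min(i,j))$. In the end $Y_\mu(\max J)$ satisfies all the conditions, which proves the claim.

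\medskip\noindent
\emph{Case 1: $\kappa=\lambda$.} We choose coded weakly decreasing functions $f_\beta\colon J\to J$, $\beta<\lambda$, such that $f_\beta(\ell_\alpha)=e_\alpha$ for $\alpha\le\beta$, and $f_\beta(i)=f_\alpha(i)$ for $\alpha<\beta$ and $i\le\ell_\alpha$. The claim allows this. Indeed, finitely many of these conditions are met by the constant function $e_\beta$ or, for a suitable $\alpha<\beta$, by the function equal to $f_\alpha$ up to $\ell_\alpha$ and to $e_\beta$ above it.

Treetops give a coded relation $f$ that agrees with each $f_\beta$ below $\ell_\beta$. Let $j$ be largest such that $f$ is a weakly decreasing function on $[\min J,j]$ with $f(j)\ge j$. Then $\ell_\alpha\le j\le f(j)\le f(\ell_\alpha)=e_\alpha$ for all $\alpha$. So $j$ fills the gap, a contradiction.

\medskip\noindent
\emph{Case 2: $\kappa<\lambda$.} For each $\gamma<\kappa^+$ fix an injection $h_\gamma\colon\gamma+1\to\kappa$. Call $g\subseteq J^4$ \emph{good at $i$} if both of the following hold.
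\begin{itemize}
\item For some set $A_i$ of elements $\le i$, the slice $g(i)$ is a function on $\{(x,y)\in A_i^2:x\le y\}$ with all values $\ge i$.
\item If $i$ has an immediate predecessor $i^-$, then $g(i)$ and $g(i^-)$ agree wherever both are defined.
\end{itemize}
We choose coded $g_\beta$, $\beta<\lambda$, good at every $i$, such that $g_\beta|\ell_\alpha=g_\alpha|\ell_\alpha$ for $\alpha<\beta$, and
\begin{equation}\label{values}
g_\beta(i)(\ell_\eta,\ell_\gamma)=e_{h_\gamma(\eta)}\quad\text{whenever }\eta\le\gamma<\min(\beta,\kappa^+),\ \ \ell_\gamma\le i<\ell_\beta .
\end{equation}
Start with $g_0=\emptyset$. For $\beta>0$ we apply the claim, with one condition for each $\alpha$ and one for each pair $(\eta,\gamma)$. Given finitely many of them, let $F$ be the set of the $\eta,\gamma$ that occur. Let $\alpha<\beta$ be at least as large as all indices that occur. Use $g_\alpha$ below $\ell_\alpha$. For $\ell_\alpha\le i<\ell_\beta$ put $A_i=\{\ell_\gamma:\gamma\in F\}$, with values given by \eqref{values}. For $i\ge\ell_\beta$ put $A_i=\emptyset$. The result is good at $\ell_\alpha$ too: any $\ell_\gamma$, $\gamma\in F$, in the preceding set $A_i$ has $\gamma<\alpha$, and $g_\alpha$ satisfies \eqref{values}. So the finitely many conditions are met.

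Treetops give a coded $g$ that agrees with each $g_\beta$ below $\ell_\beta$. Let $j$ be largest such that $g$ is good at all $i\le j$; then $j$ exceeds every $\ell_\beta$. For $\gamma<\kappa^+$, let $m_\gamma\le j$ be largest such that $\ell_\gamma\in A_i$ for all $i\in[\ell_\gamma,m_\gamma]$, where the $A_i$ now refer to $g$. Then $m_\gamma$ exceeds every $\ell_\beta$, so $m_\gamma\ge e_\xi$ for some $\xi<\kappa$. One $\xi$ works for all $\gamma$ in a set $E$ of size $\kappa^+$.

Take $\gamma\in E$ with $\kappa$ many predecessors in $E$. As $h_\gamma$ is injective, there is $\eta<\gamma$ in $E$ with $h_\gamma(\eta)>\xi$. Both $\ell_\eta$ and $\ell_\gamma$ lie in $A_i$ for all $i\in[\ell_\gamma,e_\xi]$. By goodness and (c), the value $g(i)(\ell_\eta,\ell_\gamma)$ is constant on this interval. Hence
$$g(e_\xi)(\ell_\eta,\ell_\gamma)\ =\ e_{h_\gamma(\eta)}\ <\ e_\xi,$$
contradicting goodness at $e_\xi$.
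\end{proof}

\section{Defining the integers}\label{sec:int}

\noindent
\emph{In this section $K$ is spherically complete.} For $T\subseteq\bk\times K$ we write $T(m)=\{b:(m,b)\in T\}$.

\begin{prop}\label{defN}
Suppose an elementary extension of $K$ has an obstruction of rank $r$. Then $\N\subseteq\bk$ is defined in $K$ by a formula without parameters that depends only on $r$.
\end{prop}

\begin{proof}
Consider data consisting of sets $J,S\subseteq\bk$, a binary relation $<$ on $J$, a relation $E\subseteq S\times J^d$, a function $h\colon J\to S$, and a set $T\subseteq\bk\times K$. We require the first five to be defined by instances of the formulas of Lemma~\ref{finite}, and $T$ by an instance of $\tau_r$. For $m\in S$ and $j\in J$ put
$$X_m=\{x:(m,x)\in E\},\qquad B(m,j)=\{b+xb':\ b\in T(m),\ x\in\cO,\ b'\in T(h(j))\}.$$
Call the data \emph{admissible} if:
\begin{enumerate}
\item $(J,\{X_m:m\in S\})$ is a frame with least element $0$, in which the successor of each nonmaximal $j$ is $j+1$;
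\item each $B(m,j)$ is a closed ball, and $B(m,j)\subseteq B(m,i)$ for $i<j$;
\item $B(m,j)$ and $B(m',j)$ are equal if $X_m|j=X_{m'}|j$, and disjoint otherwise;
\item for each $b\in K$, the set of $j$ with $b\in\bigcup_mB(m,j)$ is empty or has a largest element.
\end{enumerate}
This is a first-order condition on the parameters. We show that $\N$ is the union of the sets $J$ that occur in admissible data.

Let $\ell\ge1$ and $n=\ell^d$. Take $J=\{0,\dots,\ell-1\}$ and $S=\{0,\dots,2^n-1\}$. Number the points of $J^d$ lexicographically from $0$ to $n-1$, and let $X_m$ consist of the positions of the digit $1$ in the binary expansion of $m$. Put $h(j)=2^{j\ell^{d-1}}$ and $T=T_n(s)$, with $s$ as at the end of Section~\ref{sec:trees}. Then $B(m,j)=b_m(s)+s^{j\ell^{d-1}}\cO$, and these data are admissible.

Conversely, let admissible data be given. We check that the frame has treetops. Suppose $(j_\alpha)$ is strictly increasing and $X_{m_\alpha}|j_\alpha=X_{m_\beta}|j_\alpha$ for $\alpha<\beta$. By (2) and (3) the balls $B(m_\alpha,j_\alpha)$ form a nest, so they have a common point $b$. By (4), take $m,j$ with $b\in B(m,j)$ and $j$ largest. Then $j\ge j_\alpha$, so $b\in B(m,j_\alpha)$. By (3), $X_m|j_\alpha=X_{m_\alpha}|j_\alpha$ for all $\alpha$. Now Proposition~\ref{MS} shows that $J$ is finite, and so $J\subseteq\N$ by (1).
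\end{proof}

\noindent
Let $\Theta$ be the set of nonzero $s\prec1$ in $K$ such that every table $T_n(s)$ is defined by an instance of $\tau_r$.

\begin{prop}\label{soa}
Suppose an elementary extension of $K$ has an obstruction $(t,G,z)$ of rank $r$ with $t\in K$. Then $t\in\Theta$. Moreover, there are formulas without parameters, depending only on $r$, that interpret second-order arithmetic in $K$, define $\Theta$, and define the map $(n,s)\mapsto n\cdot vs$ on $\N\times\Theta$.
\end{prop}

\begin{proof}
We saw at the end of Section~\ref{sec:trees} that $t\in\Theta$. By Proposition~\ref{defN}, $\N$ is definable, with the addition and multiplication of $\bk$. Hence so is $n\mapsto2^n$. For $n\geq 1$ and $0\ne s\prec1$, a set $T\subseteq\bk\times K$ equals $T_n(s)$ if and only if:
\begin{itemize}
\item $T(m)\ne\emptyset$ exactly for $m\in\{0,\dots,2^n-1\}$, and these sets are cosets of $T(0)$;
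\item $T(0)=sy\cO$ for all $y\in T(2^{n-1})$;
\item $sT(m)+\epsilon\subseteq T(2m+\epsilon)$ whenever $m\in\N$, $\epsilon\in\{0,1\}$ and $2m+\epsilon<2^n$.
\end{itemize}
Indeed, these conditions give $b_m(s)\in T(m)$ by induction on $m$, and then $T(0)=s^n\cO$; the converse is clear. So $\Theta$ is definable, and so is the relation ``$s\in\Theta$ and $(m,b)\in T_n(s)$'' in the variables $s,n,m,b$. The fibre $T_n(s)(0)=s^n\cO$ yields $n\cdot vs$.

For $s\in\Theta$ and $b\in K$ put
$$S(s,b)\ =\ \{n\in\N:\ (m,b)\in T_{n+1}(s)\text{ for some }m\ge2^n\}.$$
Given any $S\subseteq\N$, let $b$ be a common point of the balls $\sum_{i\in S,\,i<n}t^i+t^n\cO$. Then $S(t,b)=S$. So this definable family consists of all subsets of $\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take a monic operator $A$ over $\bk$, of order $r\ge1$, and $b\in\bk\setminus A(\bk)$. If $y\in K_c$ has constant term $y_0$, then $A(y)$ has constant term $A(y_0)$. So $A(K_c)$ is disjoint from $b+\fo$. By Lemma~\ref{obstr}(3) and Proposition~\ref{soa}, $K_c$ interprets second-order arithmetic, and $v(\Theta)$ contains all sufficiently large elements of $\Gamma$. The same holds, with the same formulas, for the Hahn field of any structure elementarily equivalent to $(\bk,\Gamma;c)$.

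Coding real numbers by subsets of $\N$, we obtain a sentence which says in each of these Hahn fields: for every real $\rho>0$ there are $s_1,s_2\in\Theta$ with
$$\rho\ =\ \sup\{m/n:\ m\in\N,\ n\ge1,\ m\cdot vs_1\le n\cdot vs_2\}.$$
This sentence is false if the value group is countable. Suppose the value group is $\aleph_1$-saturated. Then there are arbitrarily large $\gamma_1,\gamma_2$ with $m\gamma_1<n\gamma_2$ for $m/n<\rho$ and $m\gamma_1>n\gamma_2$ for $m/n>\rho$, since finitely many of these conditions are met by suitable multiples of one large element. So in this case the sentence is true. It remains to take a countable model and an $\aleph_1$-saturated model of $\Th(\bk,\Gamma;c)$.
\end{proof}

\noindent
We turn to the other side of the dichotomy.

\begin{lem}\label{tame}
Suppose $K$ has bounded loss at the scale $t$. Then $K$ with valuation ring $R$ is d-henselian. If $\mathrm L(t;r,m,n)$ holds, $A$ is monic of order $r$ with coefficients in $t^{-m}\cO$, and $b\in\cO$, then $A(y)=b$ has a solution in $t^{-n}\cO$.
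\end{lem}

\begin{proof}
Assume $\mathrm L(t;r,m,n)$, and let $G\in M_r(t^{-m}\cO)$. The matrices $G+jt^\dagger I$ also lie in $M_r(t^{-m}\cO)$. So \eqref{twist} gives $B_j\subseteq\nabla_G(B_{j-n})+B_{j+1}$ for all $j\in\Z$. Given $z\in B_j$, choose successively $y_i\in B_{i-n}$, $i\ge j$, with
$$z-\nabla_G(y_j+\dots+y_i)\in B_{i+1}.$$
By spherical completeness there is $y\in B_{j-n}$ congruent to $y_j+\dots+y_i$ modulo $B_{i+1-n}$ for all $i$. Since $\nabla_G(B_i)\subseteq B_{i-m}$, all entries of $z-\nabla_Gy$ lie in $\fp$.

Applying this to companion systems and using \eqref{comp}, we see that $R/\fp$ is linearly surjective. So the coarsening is d-henselian by (V2). For $A$ and $b$ as in the statement we get $y\in t^{-n}\cO$ with $A(y)-b\in\fp$. By (V3) for the coarsening, adding an element of $\fp$ to $y$ gives an exact solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
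By Lemma~\ref{obstr}(1) and Proposition~\ref{soa}, $K$ has bounded loss at every scale. Now apply Lemma~\ref{tame}. For the last assertion, given a monic $A$ and $b\in K$, choose a scale $t$ such that $\cO[1/t]$ contains $b$ and the coefficients of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Suppose $\N\subseteq\bk$ is not definable. By Proposition~\ref{defN}, no elementary extension has an obstruction. Let $A$ be monic of order $r\geq 1$ over $\cO$, and $b\in\cO$. By Lemmas~\ref{obstr}(2), \ref{scales} and~\ref{tame}, there is an $n$ such that for every $\gamma>0$ the equation $A(y)=b$ has a solution with $vy\ge-n\gamma$. As $\Gamma$ has no least positive element, $n\gamma$ can be made smaller than any given positive element.

All solutions lie in a $C$-vector space of dimension at most $r+1$. Since $v$ is trivial on $C$, it takes only finitely many values on this space. So some solution lies in $\cO$. Thus $\bk$ is linearly surjective, and $K$ is d-henselian by (V2).
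\end{proof}

\noindent
Recall that $K$ is \emph{differential-valued} if $\cO=C+\fo$ and $f'\prec g^\dagger$ whenever $f\preceq1$ and $0\ne g\not\asymp1$. In the next proof $\partial$ need not be small, but $\partial/g^\dagger$ is small for any such $g$. The element $\lambda$ below is a version of the one studied in \cite[Sections~11.5 and~11.6]{ADH}.

\begin{proof}[Proof of Corollary~\ref{C1}]
By Lemma~\ref{obstr}(3) and Proposition~\ref{soa}, applied after rescaling $\partial$, it suffices to find a nonzero operator with non-dense image. So assume $\partial K$ is dense.

Let $g,h$ range over the nonzero elements $\not\asymp1$. If $u=h^\dagger/g^\dagger\preceq1$, then $u'\prec h^\dagger=ug^\dagger$, so $h^{\dagger\dagger}-g^{\dagger\dagger}=u^\dagger\prec g^\dagger$. Hence the open balls $\{x:x+g^{\dagger\dagger}\prec g^\dagger\}$ form a nest. Let $\lambda$ be a common point.

Let $y\neq0$. By density, and subtracting a constant if necessary, there is $h\not\asymp1$ with $u:=yh'\sim1$. Then
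$$y^\dagger-\lambda\ =\ -h^\dagger+u^\dagger-(h^{\dagger\dagger}+\lambda)\ \sim\ -h^\dagger .$$
So $y'-\lambda y\asymp yh^\dagger\asymp1/h\not\asymp1$. Thus the image of $\partial-\lambda$ is disjoint from $1+\fo$.
\end{proof}

\section{Elementary equivalence in the case of bounded loss}\label{sec:ake}

\noindent
\emph{In this section $K$ is monotone and $0\ne t\prec1$.} We keep the notations $R$ and $\fp$. Call $K$ \emph{d-henselian up to $t$} if for all $r\ge0$ and $m\ge1$ there is $N(r,m)\in\N$ with the following property. For every monic $A$ of order $r$ over $t^{-m}\cO$ and every $Q\in t^{N(r,m)}\cO\{Y\}$, the equation $A(y)=Q(y)$ has a solution in $\cO$. For a fixed function $N$ this is a scheme of first-order axioms on $(K,t)$; it is the scheme meant in Theorem~\ref{T3}.

By monotonicity, if $A$ is monic over $t^{-m}\cO$ and $g\in K^\times$, then the operator $y\mapsto g^{-1}A(gy)$ is also monic over $t^{-m}\cO$, of the same order.

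\begin{lem}\label{newton}
If $K$ is spherically complete and has bounded loss at the scale $t$, then $K$ is d-henselian up to $t$.
\end{lem}

\begin{proof}
Let $A$ be monic of order $r$ over $t^{-m}\cO$. Take $n$ with $\mathrm L(t;r,m,n)$, or $n=0$ if $r=0$. By Lemma~\ref{tame} and the remark above, each $g\in K$ equals $A(h)$ for some $h\preceq t^{-n}g$. Let $Q\in t^{n+1}\cO\{Y\}$ and put $E(y)=Q(y)-A(y)$. For $y,h\in\cO$, monotonicity gives $Q(y+h)-Q(y)\preceq t^{n+1}h$ and $A(h)\preceq t^{-m}h$.

Suppose $E$ has no zero in $\cO$. We construct $y_\rho\in\cO$ for all ordinals $\rho$, with $y_0=0$, such that
$$E(y_\sigma)\preceq tE(y_\rho),\qquad y_\sigma-y_\rho\preceq t^{-n}E(y_\rho)\qquad(\rho<\sigma).$$
This is absurd, as the valuations of the $E(y_\rho)$ strictly increase. Note that $E(0)\preceq t^{n+1}$.

Given $y_\rho$, take $h\preceq t^{-n}E(y_\rho)$ with $A(h)=E(y_\rho)$, and put $y_{\rho+1}=y_\rho+h$. Then $E(y_{\rho+1})=Q(y_\rho+h)-Q(y_\rho)\preceq tE(y_\rho)$. At a limit $\sigma$, let $y_\sigma$ be a common point of the nested balls $y_\rho+t^{-n}E(y_\rho)\cO$, $\rho<\sigma$. Then $E(y_\sigma)\preceq t^{-m-n}E(y_\rho)$ for all $\rho<\sigma$. Replacing $\rho$ by $\rho+m+n+1$ gives $E(y_\sigma)\preceq tE(y_\rho)$.
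\end{proof}

\noindent
The structure $\RV(K,t)$ has as its sorts the ordered group $\Gamma$ and, for $n\ge1$, the differential rings $\cO_n=\cO/t^n\cO$ and the groups $U_n=K^\times/(1+t^n\cO)$. Its further primitives are:
\begin{itemize}
\item the projections $\cO_{n+1}\to\cO_n$ and $U_{n+1}\to U_n$;
\item the maps $U_n\to\Gamma$ and $U_n\to\cO_n$ induced by $v$ and by $a\mapsto a^\dagger$;
\item the relations $\{(a+t^m\cO,\ a(1+t^n\cO)):0\ne a\in\cO\}\subseteq\cO_m\times U_n$.
\end{itemize}
The next proof reduces to (V4) by the coarsening argument familiar from mixed characteristic; compare \cite{B}.

\begin{thm}\label{ake}
For $i=1,2$, let $K_i$ be monotone and d-henselian up to $t_i$. If $\RV(K_1,t_1)\equiv\RV(K_2,t_2)$, then $K_1\equiv K_2$.
\end{thm}

\begin{proof}
By the Keisler-Shelah theorem we can pass to ultrapowers and assume that the $K_i$ are $\aleph_1$-saturated and $\RV(K_1,t_1)\cong\RV(K_2,t_2)$. Let $(K,t)$ be either one of the $(K_i,t_i)$.

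The coarsening with valuation ring $R$ is monotone. We check that it is d-henselian. Let $P\in R\{Y\}$ have reduction of degree $1$ modulo $\fp$. Up to a unit of $R$ we have $P=A(Y)-b-Q$, with $A$ monic over some $t^{-m}\cO$, $b\in R$, and $Q\in\fp\{Y\}$. Substitute $t^{-j}Y$ for $Y$ and multiply by $t^j$. The new operator is monic over $t^{-m}\cO$, the new $Q$ is still in $\fp\{Y\}$, and $b$ becomes $t^jb$. For large $j$ the axioms therefore give a zero of $P$ in $t^{-j}\cO\subseteq R$.

By saturation, $\cO/\fp=\varprojlim\cO_n$ and $U:=K^\times/(1+\fp)=\varprojlim U_n$. The differential residue field $F=R/\fp$ of the coarsening is the fraction field of $\cO/\fp$. For $a\in\cO\setminus\fp$ and given $n$, the class of $a$ in $\cO_m$ determines its class in $U_n$ once $m$ is large. So $\RV(K,t)$ determines, up to isomorphism, the structure formed by $F$, its subring $\cO/\fp$, the exact sequence
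$$1\to F^\times\to U\to\dot\Gamma\to0,$$
where $\dot\Gamma$ is the ordered value group of $R$, and the map $U\to F$ induced by $a\mapsto a^\dagger$. These structures are thus isomorphic for $i=1,2$.

Now replace the $(K_i,R_i,\cO_i)$ by their ultrapowers with respect to one nonprincipal ultrafilter on $\N$. The isomorphism persists. The exact sequences now split, because $F_i^\times$ is $\aleph_1$-saturated, hence pure-injective, and $\dot\Gamma_i$ is torsion-free. Choose splittings that correspond under the isomorphism, and compose them with the maps $U_i\to F_i$. This gives additive maps $c_i\colon\dot\Gamma_i\to F_i$ as in (V4), with
$$(F_1,\cO_1/\fp_1,\dot\Gamma_1;c_1)\ \cong\ (F_2,\cO_2/\fp_2,\dot\Gamma_2;c_2).$$
Apply (V4) to the coarsenings, with $\cO_i/\fp_i$ as the extra predicate. Since $\cO_i$ is the preimage of this predicate, we get $(K_1,\cO_1)\equiv(K_2,\cO_2)$.
\end{proof}

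\begin{proof}[Proof of Theorem~\ref{T3}]
If $K$ does not have bounded loss at $t$, then it interprets second-order arithmetic, by Lemma~\ref{obstr}(1) and Proposition~\ref{soa}. Otherwise Lemma~\ref{newton} and Theorem~\ref{ake} apply.
\end{proof}

\noindent
Finally, we justify the remark on finite rank made after Theorem~\ref{T3}. Let a valued differential field have small derivation and a value group with a largest archimedean class. Take $t\prec1$ with $vt$ in that class. Each $a\ne0$ has the form $t^jb$ with $j\in\Z$ and $t\prec b\preceq1$, so $a^\dagger\preceq t^{-1}$. Thus the field is monotone for the derivation $t\partial$.

\end{document}
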